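\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bo}{\mathfrak{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bp}{\mathfrak{P}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Det}{det}

\begin{document}

\title{Self-Dual Integral Normal Bases over Semilocal Dedekind Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a semilocal Dedekind domain with fraction field $K$, let $L/K$ be a finite Galois extension, and let $A_{L/K}$ denote the square root of the inverse different. Pickett constructed self-dual normal bases of $A_{L/K}$ when $K$ is a $p$-adic field, $p\neq2$, and $L/K$ is abelian, weakly ramified and of odd degree. We decide when such bases exist with no assumption on the group, the degree, the characteristic or the residue fields, and without assuming that $R$ is complete or local. They exist if and only if $L/K$ has a self-dual normal basis, is weakly ramified and, unless $\ch K=2$, has odd ramification indices. More generally, under these ramification conditions the trace form of $L$ determines the equivariant isometry class of $A_{L/K}$. In odd degree we give a construction that works for every group and every $R$.
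\end{abstract}

\section{Introduction}

Let $R$ be a semilocal Dedekind domain with fraction field $K$. Examples are the valuation ring of a local field and the localisation of the ring of integers of a number field at finitely many primes. Let $G$ be a finite group and let $L$ be a $G$-Galois algebra over $K$, for instance a Galois field extension with group $G$. It carries the $G$-invariant form $T(x,y)=\Tr_{L/K}(xy)$. An element $x\in L$ is \emph{self-dual} if $T(x,gx)=\delta_{1,g}$ for all $g\in G$, and its conjugates then form a self-dual normal basis. Isometries are always understood to be equivariant.

If the inverse different of $L/K$ is a square, we write $A_{L/K}$ for its square root. This lattice is its own dual for $T$, so any self-dual element lying in it generates it over $R[G]$. We then speak of a \emph{self-dual integral normal basis}. We call $L/K$ \emph{weakly ramified} if, at every prime, the residue extension is separable and the second ramification group is trivial.

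Self-dual normal bases exist in odd degree by Bayer-Fluckiger and Lenstra \cite{BL}, and Serre \cite{Se} settled their existence in characteristic $2$. For extensions of $p$-adic fields of odd degree, the existence of integral bases is governed by weak ramification, by work of Erez \cite{Er} and of Fainsilber and Morales \cite{FM}. Pickett \cite{Pi} constructed these bases for abelian $G$ and $p\ne2$. Johnston \cite{Jo} gave explicit generators, without self-duality, in all weakly ramified extensions of local fields. Cassou-Nogu\`es and Taylor \cite{CT} obtained self-dual bases for torsors under group schemes of odd order over henselian local rings with perfect residue field; for constant groups this is the unramified case. Over a semilocal Dedekind domain, Bayer-Fluckiger and First \cite{BF2} showed that rationally isometric unimodular $G$-forms are isometric when $2|G|$ is invertible.

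We treat arbitrary $R$ and $G$. Call $L/K$ \emph{admissible} if it is weakly ramified and either $\ch K=2$ or all its ramification indices are odd. Our two main results are the following (Theorems \ref{main} and \ref{isom}).

\begin{quote}\itshape
The ideal $A_{L/K}$ exists and has a self-dual integral normal basis if and only if $L/K$ is admissible and has a self-dual normal basis.

\medskip
If $L$ and $L'$ are admissible $G$-Galois algebras, then $A_{L/K}$ and $A_{L'/K}$ are isometric over $R$ if and only if $L$ and $L'$ are isometric over $K$.
\end{quote}

Corollary \ref{cases} turns the first statement into a condition on the group and the ramification alone in odd degree, in characteristic $2$, over henselian dyadic fields and over number fields. In even degree our argument is an existence proof. In odd degree it gives a construction, which extends that of \cite{Pi} to all groups and all $R$.

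There are two main difficulties. The unitary group of $R[G]$ is not smooth at dyadic primes, and we replace it by an explicit smooth model. It is also disconnected, and for general orders its components obstruct the patching of local isometries; see \cite{BF1}. When $\ch K\neq2$ we show that for trace forms all the isometries involved can be chosen in one component.

Section \ref{key} contains the results on unitary groups. Section \ref{local} treats henselian discrete valuation rings. Section \ref{global} proves the main theorems and describes the construction.

\section{Key Results}\label{key}

On any group ring of $G$ we write $x\mapsto\bar x$ for the involution induced by $g\mapsto g^{-1}$. We write $\varepsilon$ for the augmentation, $\I$ for its kernel, and $\I^+=\{\mu+\bar\mu:\mu\in\I\}$. The subgroup generated by the squares in $G$ is $G^2$.

Let $F$ be a field with separable closure $F_s$. The group $\Gamma_F=\Gal(F_s/F)$ acts on the coefficients of $F_s[G]$. For a continuous homomorphism $\phi:\Gamma_F\to G$ put
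\[L_\phi=\{x\in F_s[G]:\gamma(x)=x\phi(\gamma)\text{ for all }\gamma\in\Gamma_F\}.\]
With the coefficientwise product and left multiplication by $G$, this is a $G$-Galois algebra. Every $G$-Galois algebra $L$ is identified with some $L_\phi$ by the resolvend map $a\mapsto\sum_g\iota(ga)g^{-1}$, where $\iota:L\to F_s$ is an $F$-algebra homomorphism. On $L_\phi$ the trace is $\varepsilon$, and in the group ring $x\bar y=\sum_gT(x,gy)g$. The isometries $L_\phi\to L_\psi$ are therefore the maps $x\mapsto xu$, where $u\in F_s[G]$ satisfies
\begin{equation}\label{iso}
u\bar u=1,\qquad \phi(\gamma)\gamma(u)\psi(\gamma)^{-1}=u\quad(\gamma\in\Gamma_F).
\end{equation}
The self-dual elements of $L_\psi$ are the isometries from the split algebra $L_1=F[G]$.

We write $\phi\equiv\psi$ if $\phi$ and $\psi$ agree modulo $G^2$. When $\ch F\neq2$, equation \eqref{iso} forces $\phi\equiv\psi$, because each character $G\to\{\pm1\}$ sends $u$ to $\pm1$. An $F_s[G]$-module $V$ is \emph{orthogonal} if it has a non-degenerate invariant symmetric form. The determinant on $V$ then satisfies $\Det_V(\bar x)=\Det_V(x)$.

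\subsection{A smooth unitary group}

This subsection and its later use at dyadic primes are modelled on Serre's treatment of fields of characteristic $2$ in \cite{Se}.

Let $\Sigma$ be a set of representatives for the sets $\{g,g^{-1}\}$ with $g\ne1$. For $u=\sum u_xx$ and $g\in\Sigma$, let $q_g(u)$ be the sum of $u_xu_y$ over the unordered pairs $\{x,y\}$ with $xy^{-1}\in\{g,g^{-1}\}$. Comparing coefficients gives
\begin{equation}\label{q}
u\bar u=\varepsilon(u)^2+\sum_{g\in\Sigma}q_g(u)(g+g^{-1}-2).
\end{equation}
Let $\U$ be the affine $\Z$-scheme defined by $\varepsilon(u)=1$ and $q_g(u)=0$ for all $g\in\Sigma$. Its points satisfy $u\bar u=1$. Over $\Z[1/2]$ it is defined by $u\bar u=1$ and $\varepsilon(u)=1$.

\begin{lemma}\label{U}
\begin{enumerate}
\item $\U$ is a smooth group scheme, and $G\subseteq\U(\Z)$. Hence the identity components of its fibres form an open normal subgroup scheme $\U^0$ \textup{\cite[VI$_{\rm B}$, 3.10]{SGA}}.
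\item $G^2\subseteq\U^0(\Z)$.
\item Let $\ch F\ne2$ and let $u\in F_s[G]$ satisfy $u\bar u=1$. Then $u\in\U^0(F_s)$ if and only if $\Det_V(u)=1$ for all simple orthogonal $V$. This holds if $\varepsilon(u)=1$ and $u\in F_s[I]$ for a subgroup $I$ of odd order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over the polynomial ring $\Z[u_x,v_x]$ the elements $g+g^{-1}-2$ form a basis of $\I^+$, and $v\I^+\bar v\subseteq\I^+$. So \eqref{q} gives $q_g(vu)\equiv\varepsilon(u)^2q_g(v)$ modulo the ideal generated by the $q_k(u)$. Right multiplication by a point of $\U$ is therefore a linear automorphism preserving $\varepsilon$ and every $q_g$. It follows that $\U$ is a group, and that it suffices to check the Jacobian criterion at $u=1$. There $d\varepsilon=\sum du_x$, while $dq_g$ is $du_g+du_{g^{-1}}$ if $g^2\ne1$ and $du_g$ if $g^2=1$. These forms are independent over every field.

(2) Let $g\in G$. The unit group scheme of the commutative ring $\Z[\langle g\rangle]$ is flat and has connected fibres. The map $y\mapsto y/\bar y$ sends it into $\U$, since it does so over $\Q$. It sends $1$ to $1$ and $g$ to $g^2$.

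(3) Unitary elements lift modulo the radical of $F_s[G]$: if $t$ is any lift, replace it by $(t\bar t)^{-1/2}t$, using the binomial series. The kernel of reduction is connected, since the Cayley transform identifies it with the skew part of the radical. The unitary group of the semisimple quotient is a product of general linear groups, symplectic groups and the groups $O(V)$. This proves the criterion.

If $|I|$ is odd, then $I$ has no non-trivial self-dual simple module. The composition factors of $V|_I$ are thus trivial or occur in dual pairs, and $u$ has inverse determinants on dual modules.
\end{proof}

\subsection{Proper isometries}

Suppose that $\ch F\ne2$. We call an isometry $u$ as in \eqref{iso} \emph{proper} if $u\in\U^0(F_s)$. The next proof combines a form of Fr\"ohlich's computation of Hasse--Witt invariants \cite{Fr} with an induction argument of the kind used, after Dress, in \cite{BPS}.

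\begin{proposition}\label{proper}
If $\ch F\ne2$ and $L_\phi$ is isometric to $L_\psi$, then there is a proper isometry $L_\phi\to L_\psi$.
\end{proposition}

\begin{proof}
Let $u$ satisfy \eqref{iso}. Each simple orthogonal $F_s[G]$-module $V$ belongs to a simple factor $B$ of $F[G]/\mathrm{rad}$ on which the involution is orthogonal. The modules belonging to $B$ are Galois conjugate. By \eqref{iso} and $\phi\equiv\psi$, the sign $\Det_V(u)$ depends only on $B$.

Write $L_\psi=F[G]y$ and $b=y\bar y$. The self-isometries of $L_\psi$ are the elements $y^{-1}ty$, where $t\in F[G]$ is unitary for the involution $t\mapsto b\bar tb^{-1}$. This involution is also orthogonal on $B$. If $B$ is split over its centre, it contains a reflection. We lift this reflection, together with $1$ in the other factors, as in Lemma \ref{U}(3). Composing $u$ with the result changes the sign at $B$ and no other sign.

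It remains to show that \emph{if $\Det_V(u)=-1$, then $B$ is split}. In positive characteristic every $B$ is split, by Wedderburn's theorem. So let $\ch F=0$. After enlarging $F$ to the centre of $B$, the character $\chi$ of $V$ takes values in $F$. We must realise $V$ over $F$.

\emph{Step 1: a cocycle identity.} Let $\rho:G\to O_n(F_s)$ afford $V$. By Schur's lemma there is a locally constant family $a_\gamma\in O_n(F_s)$ with
\[a_\gamma\gamma(\rho(g))a_\gamma^{-1}=\rho(g),\qquad a_\gamma\gamma(a_\delta)=\beta(\gamma,\delta)a_{\gamma\delta},\qquad\beta(\gamma,\delta)=\pm1.\]
By Galois descent it suffices to prove that $[\beta]=0$ in $H^2(\Gamma_F,\pm1)$. For odd $n$ this follows by taking determinants, so let $n$ be even.

We denote by tildes chosen lifts to the double cover $\mathrm{Pin}_n(F_s)$ of $O_n(F_s)$, and omit $\rho$ from the notation. Write $\tilde g\tilde k=\omega(g,k)\widetilde{gk}$, and let $\omega(V)\in H^2(G,\pm1)$ be the class of $\omega$. This class is defined for every orthogonal module, and so is
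\[\Delta(V)=\phi^*\omega(V)+\psi^*\omega(V)\in H^2(\Gamma_F,\pm1).\]
For $x\in\mathrm{Pin}_n(F_s)$ put
\[\gamma*x=\tilde a_\gamma\gamma(x)\tilde a_\gamma^{-1},\qquad\Theta_\gamma(x)=\widetilde{\phi(\gamma)}\,(\gamma*x)\,\widetilde{\psi(\gamma)}^{-1}.\]
The lifts $\pm e_1\cdots e_n$ of $-1\in O_n$ anticommute with the odd element $\tilde u$. Hence
\[\gamma*(\delta*\tilde u)=\beta(\gamma,\delta)\,(\gamma\delta)*\tilde u.\]
Also $\gamma*\tilde g=\nu_\gamma(g)\tilde g$ for a homomorphism $\nu_\gamma:G\to\{\pm1\}$, and $\nu_\gamma\phi=\nu_\gamma\psi$ because $\phi\equiv\psi$. Therefore
\[\Theta_\gamma\Theta_\delta(\tilde u)=\omega(\phi\gamma,\phi\delta)\,\omega(\psi\gamma,\psi\delta)\,\beta(\gamma,\delta)\,\Theta_{\gamma\delta}(\tilde u).\]
By \eqref{iso} we have $\Theta_\gamma(\tilde u)=\pm\tilde u$, so the product of the three signs is a coboundary. Thus $\Delta(V)=[\beta]$.

Now let $W$ be an orthogonal module that is defined over $F$ together with its form. The same computation applies with $*$ equal to the Galois action on $\mathrm{Pin}(W)$, and no term $\beta$ appears. So $\Delta(W)=0$.

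\emph{Step 2: $\Delta(V)=0$.} The Whitney formula reads
\[\omega(V\oplus V')=\omega(V)+\omega(V')+\Det_V\cup\Det_{V'}.\]
Since $\phi\equiv\psi$, it shows that $\Delta$ is additive. Let $P$ be a Sylow $2$-subgroup of $G$. Restriction to $P$ is injective on $H^2(G,\pm1)$, so $\Delta$ depends only on the restriction of the character to $P$.

By Roquette's theorem \cite{Ro}, an irreducible character of a $2$-group has rational Schur index $1$ unless it is symplectic, in which case the index is $2$. Symplectic characters occur in $V|_P$ with even multiplicity. Hence $V|_P$ is realisable over $F$. As $F$ is infinite, it also has a non-degenerate invariant symmetric form over $F$.

Let $\tau$ be the permutation character of $G/P$. Its values $n_1,\dots,n_r$ on $P$ are odd. Put $m=\prod n_i$, and define $Q\in\Z[X]$ by $XQ(X)=m-\prod(n_i-X)$. The virtual character
\[Q(\tau)\tau\chi=Q(\tau)\,\mathrm{Ind}_P^G(\chi|_P)\]
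agrees with $m\chi$ on $P$. It is a difference of characters of orthogonal modules defined over $F$. Thus $m\Delta(V)=0$, and $m$ is odd.
\end{proof}

\subsection{Descent in odd degree}

In this subsection $R$ is any local ring, possibly a field, and $R'=R[\theta]$ is a finite \'etale $R$-algebra of rank $2m+1$. We refine the transfer and cancellation argument of \cite{BL}. Our version is constructive, does not invert $2$, and keeps track of determinants.

\begin{lemma}\label{basis}
There are a linear form $s:R'\to R$ and a basis $f_{-m},\dots,f_m$ of $R'$ with $s(f_if_j)=\delta_{i,-j}$.
\end{lemma}

\begin{proof}
If the residue characteristic is $2$, replace $\theta$ by $\theta^2$, which still generates $R'$ because $R'$ is \'etale. The coefficients of the characteristic polynomial of $\theta$ are now squares in $R/2R$.

Let $s$ be the coefficient of $\theta^{2m}$ in the basis $1,\dots,\theta^{2m}$. The form $s(xy)$ is unimodular. The squares form a subring of $R/2R$, so every $s(\theta^j)$, and hence every $s(x^2)$, is a square modulo $2$.

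For $1\le i\le m$ put $f_{-i}=\theta^{m-i}$. These elements span a totally isotropic summand orthogonal to $\theta^m$. Choose $f_1,\dots,f_m$ with $s(f_if_{-j})=\delta_{i,j}$. By adding multiples of $\theta^m$, arrange that $s(f_i^2)=2c_i$ with $c_i\in R$. Then replace all the $f_i$, simultaneously, by
\[f_i-c_if_{-i}-\sum_{0<j<i}s(f_if_j)f_{-j}.\]
Finally put $f_0=\theta^m-\sum_{i>0}s(\theta^mf_i)f_{-i}$.
\end{proof}

Call $b=\bar b\in R[G]$ \emph{even} if $\lambda b\bar\lambda\in\I^+$ for all $\lambda\in\I$. By \eqref{q}, any element of the form $t\bar t$ is even. So is any element that takes this form over a faithfully flat $R$-algebra.

\begin{proposition}\label{descent}
Let $a,b\in R[G]^\times$ be symmetric, with $b$ even. Let $t\in R'[G]$ satisfy $\varepsilon(t)=1$ and $tb\bar t=a$. Then one can construct $v\in R[G]^\times$ with $\varepsilon(v)=1$ and $vb\bar v=a$.

Suppose moreover that $R$ lies in a field $F$ and that $V$ is an orthogonal $F_s[G]$-module. If all conjugates of $t$ over $R$ have determinant $d$ on $V$, then $\Det_V(v)=d$.
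\end{proposition}

\begin{proof}
On rows in $R[G]^{2m+1}$ use the hermitian form $h(x,y)=\sum_jx_jb\bar y_{-j}$. Define a matrix $\Phi$ over $R[G]$ by $f_it=\sum_j\Phi_{ij}f_j$, and call its rows $\rho_i$. Then
\begin{equation}\label{Phi}
h(\rho_i,\rho_j)=a\delta_{i,-j},\qquad\Phi\equiv1\bmod\I,\qquad\Det_V(\Phi)=d^{2m+1}.
\end{equation}
For the first equation, apply $s$ to $f_it\,b\,\bar tf_j=af_if_j$. For the last, note that over $F_s$ the matrix $\Phi$ is similar to the diagonal matrix of the conjugates of $t$. We also have $\Det_V(a)=d^2\Det_V(b)$. The first equation shows that $\Phi$ is invertible.

From any matrix satisfying \eqref{Phi} with $m\ge1$ we shall produce one satisfying \eqref{Phi} with $m-1$ in place of $m$. After $m$ steps the remaining entry is $v$.

\emph{Step 1: making the pivot a unit.} Write a row as $(\alpha,\eta,\beta)$, where $\alpha$ and $\beta$ are its first and last entries. Let $h_1$ be the form on the middle $2m-1$ entries. A \emph{pair} $(w,\mu)$ consists of a middle row $w$ with entries in $\I$ and an element $\mu\in\I$ with $\mu+\bar\mu=h_1(w,w)$. Since $b$ is even, every such $w$ occurs in a pair. Each pair gives an Eichler transformation
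\[(\alpha,\eta,\beta)\longmapsto\bigl(\alpha-(h_1(\eta,w)+\beta\mu)b^{-1},\ \eta+\beta w,\ \beta\bigr).\]
It preserves $h$, is unitriangular, and is the identity modulo $\I$. Applying it to all rows of $\Phi$ therefore preserves \eqref{Phi}.

Let $\rho_{-m}=(\alpha,\eta,\beta)$, put $\alpha_1=\alpha b$, and suppose that $\alpha_1$ is not a unit. We work in the semisimple ring $S=R[G]/\mathrm{rad}$. Choose $\kappa\in R[G]$ with $S=S\alpha_1\oplus S\kappa$. If $(w,\mu)$ is a pair, so is $(\bar\kappa w,\bar\kappa\mu\kappa)$. The transformation of the latter replaces $\alpha_1$ by $\alpha_1-\ell(w,\mu)$, where
\[\ell(w,\mu)=(h_1(\eta,w)+\beta\bar\kappa\mu)\kappa.\]
Because the sum $S\alpha_1\oplus S\kappa$ is direct, the left annihilator in $S$ of the new element is the intersection of those of $\alpha_1$ and $\ell(w,\mu)$.

Choose pairs $(w_i,\mu_i)$, with $w_i$ running through an $R$-basis of the middle rows with entries in $\I$. We claim that one of the finitely many pairs
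\[(w_i,\mu_i),\qquad(w_i+w_j,\ \mu_i+\mu_j+h_1(w_i,w_j))\]
makes the annihilator strictly smaller.

Suppose not. Take $\xi\neq0$ in a simple factor $B$ of $S$ with $\xi\alpha_1=0$. Then $\xi$ kills $\ell(w,\mu)$ for all these pairs. Since $\xi=\xi(1-\alpha)$, the factor $B$ lies in the image of $\I$. Also $B\kappa\ne0$, since $\alpha_1$ is not invertible in $B$. Subtraction gives $\xi\beta\bar\kappa\,h_1(w_i,w_j)\kappa=0$ for all $i,j$. Hence $\xi\beta\bar\kappa B\kappa=0$, and so $\xi\beta\bar\kappa=0$ because $B$ is simple. It follows that $\xi h_1(\eta,w_i)\kappa=0$ for all $i$, and in the same way $\xi\eta=0$.

Now $h(\rho_{-m},\rho_{-m})=0$ reads $\alpha_1\bar\beta+\beta\bar\alpha_1+h_1(\eta,\eta)=0$, which gives $\xi\beta\bar\alpha_1=0$. As $S=\bar\alpha_1S+\bar\kappa S$, we obtain $\xi\beta=0$. So $\xi$ kills a row of the invertible matrix $\Phi$, a contradiction. After finitely many transformations, then, $\alpha$ is a unit.

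\emph{Step 2: elimination.} For $|i|,|j|<m$ put
\[\Phi'_{ij}=\Phi_{ij}-\Phi_{i,-m}\,\alpha^{-1}\,\Phi_{-m,j}.\]
For $|i|<m$ the rows $\rho_i-\Phi_{i,-m}\alpha^{-1}\rho_{-m}$ have the same inner products as the $\rho_i$. Their first entries vanish, so their last entries do not contribute to these products. Thus $\Phi'$ satisfies the first equation of \eqref{Phi}, and it clearly satisfies the second.

Write $(0,\dots,0,1)=\sum\lambda_i\rho_i$. Pairing with $\rho_{-m}$ gives $\lambda_m=b\bar\alpha a^{-1}$. Replace the last row of $\Phi$ by $(0,\dots,0,1)$ and compute the determinant in two ways. We get
\[\Det_V(\alpha)\Det_V(\Phi')=\Det_V(\lambda_m)\Det_V(\Phi)=\Det_V(\alpha)\,d^{-2}\,d^{2m+1},\]
which is the third equation.
\end{proof}

\section{Henselian Fields}\label{local}

In this section $R$ is a henselian discrete valuation ring with uniformiser $\pi$. Its residue field $k$ is arbitrary, of characteristic $p\geq0$.

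For $\phi:\Gamma_K\to G$, let $N$ be the fixed field of $\ker\phi$, and identify $\Gal(N/K)$ with the image $D$ of $\phi$. Let $I$ be the inertia group and $I_1$ its normal Sylow $p$-subgroup, with $I_1=1$ if $p=0$. Put $E=N^I$, $M=N^{I_1}$ and $e=[I:I_1]$. We write $A_\phi$ for $A_{L_\phi/K}$. It consists of the elements of $L_\phi$ with coefficients in $A_{N/K}$, and its formation commutes with unramified base change.

If $L_\phi$ is admissible, then $e$ is odd. By Hilbert's formula \cite[IV, Prop.~4]{LF} the different of $N/K$ has valuation $|I|+|I_1|-2$. This is even, so $A_\phi$ exists.

\subsection{The ramification conditions}

\begin{proposition}\label{necessary}
If $A_\phi$ exists and has a self-dual integral normal basis, then $L_\phi$ is admissible.
\end{proposition}

\begin{proof}
After unramified base change we may assume that $K=E$. The lattice $A=A_{N/K}$ is a $D$-stable orthogonal summand of $A_\phi$, so it is projective over $R[D]$. Hence $\Tr_{N/M}A=A\cap M$. These two ideals are dual to each other for $\Tr_{M/K}$, so both equal $A_{M/K}$. Thus $A_{N/M}$ exists and has trace $\bo_M$.

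Take $y\in A_{N/M}$ of trace $1$. The element
\begin{equation}\label{c}
c=\sum_{g\in I_1}\Tr_{N/M}(y\,g(y))\,g
\end{equation}
has augmentation $1$, so it is a unit of the local ring $\bo_M[I_1]$. The conjugates of $y$ therefore have an invertible Gram matrix, and $A_{N/M}=\bo_M[I_1]y$. Since $I_1$ acts trivially on $A_{N/M}/\bp_NA_{N/M}$, the residue fields of $N$ and $M$ coincide. So $N/K$ is totally ramified.

Let $d$ be the valuation of the different of $N/M$. The trace of $A_{N/M}$ has valuation $\lfloor d/(2|I_1|)\rfloor$ by \cite[III, Prop.~7]{LF}. This valuation is $0$ and $d$ is even, so $d\le2|I_1|-2$. By Hilbert's formula the second ramification group is trivial.

Finally suppose that $\ch K\ne2$ and that $\sigma\in I$ has order $2$. Put $N'=N^\sigma$. Computing in a self-dual normal basis, we find $T(x,\sigma x)\in2R$ for all $x\in A_\phi$. For $x\in A$ this says that $\Tr_{N'/K}(x\sigma(x))\in R$. The norms $x\sigma(x)$ take every valuation $\ge v_N(A)$ in $N'$. As $N'/K$ is totally ramified, they span $\bp_{N'}^{v_N(A)}$ over $R$. This ideal therefore lies in the inverse different of $N'/K$. But
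\[v_N(A)=-v_{N'}(\mathfrak D_{N'/K})-\tfrac12v_N(\mathfrak D_{N/N'})<-v_{N'}(\mathfrak D_{N'/K}),\]
a contradiction.
\end{proof}

\subsection{Removing the ramification}

The tame element $z_0$ and the inverse square root used below are taken from Pickett's totally ramified constructions \cite[\S4.2]{Pi}. We make them equivariant, so that they can be combined in a non-abelian group.

\begin{proposition}\label{inertia}
Let $L_\phi$ be admissible. Suppose that $D=I\rtimes P$ for a $2$-group $P$, with $P=1$ if $\ch K=2$. Let $\phi_0$ be $\phi$ followed by the projection onto $P$. Then there is an isometry $u:A_{\phi_0}\to A_\phi$ with $\varepsilon(u)=1$, and it is proper if $\ch K\neq2$.
\end{proposition}

\begin{proof}
The field $N^{I_1P}$ is totally and tamely ramified of degree $e$ over $K$. It therefore has a uniformiser $\varpi$ with $\varpi^e\in K$. Then $M=E(\varpi)$ is a Kummer extension of $E$. Put
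\[z_0=\frac1e\sum_{|j|\le(e-1)/2}\varpi^j\in A_{M/E}.\]
This element is fixed by $P$ and has trace $1$ in $E$. If $g(\varpi)=\zeta\varpi$ with $g\in I$, then $\Tr_{M/E}(z_0g(z_0))=e^{-1}\sum_j\zeta^j$. So $z_0$ is self-dual for $M/E$.

If $I_1=1$, put $H=D$ and $z_1=1$. Otherwise $I_1$ is an elementary abelian normal Sylow $p$-subgroup of the soluble group $D$, and it has a complement $H$ containing $P$. The ideal $A_{N/M}=\bp_N^{1-|I_1|}$ contains an element $y$ of trace $1$ in $M$. Averaging over $H$, we may assume that $H$ fixes $y$. Define $c$ by \eqref{c}.

If $p$ is odd, then $c$ has a unique square root congruent to $1$ in the henselian local ring $\bo_M[I_1]$. By uniqueness this root is symmetric and has augmentation $1$. It is also fixed by $H$, acting on coefficients and by conjugation on $I_1$. Put $z_1=c^{-1/2}y$.

If $p=2$, then $\ch K=2$ by admissibility. Here $\Tr_{N/M}(y^2)=1$, and $\Tr_{N/M}(y\,g(y))=0$ for each $g$ of order $2$. So $c=1$, and we put $z_1=y$.

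In every case $z_1\in A_{N/M}$ is fixed by $H$, has trace $1$ in $M$, and is self-dual for $N/M$. Put $z=z_0z_1\in A_{N/K}$. For $g_1\in I_1$ and $g_0\in H\cap I$ we have
\[\Tr_{N/E}(z\,g_1g_0(z))=\Tr_{M/E}\bigl(z_0\,g_0(z_0)\Tr_{N/M}(z_1\,g_1(z_1))\bigr)=\delta_{1,g_0}\delta_{1,g_1}.\]
Hence $u=\sum_{g\in I}g(z)g^{-1}$ satisfies $u\bar u=1$ and $\varepsilon(u)=1$.

If $\phi(\gamma)=\sigma i$ with $\sigma\in P$ and $i\in I$, then $\gamma(u)=\sigma^{-1}u\sigma i$, because $\sigma(z)=z$. This is \eqref{iso} for the pair $(\phi_0,\phi)$. The elements of $A_{\phi_0}$ have coefficients in $\bo_E$, so $A_{\phi_0}u\subseteq A_\phi$. Equality holds because both lattices are self-dual. Properness follows from Lemma \ref{U}(3).
\end{proof}

The proposition applies over $E$ to any admissible $L_\phi$, with $P=1$. It gives
\begin{equation}\label{overE}
A_\phi\otimes_R\bo_E=\bo_E[G]u,\qquad u\bar u=1,\qquad\varepsilon(u)=1.
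\end{equation}
So $A_\phi^{[E:K]}\cong R[G]^{[E:K]}$. Thus $A_\phi$ is projective, and reduction modulo the radical shows that it is free of rank one. By \eqref{overE} it has a generator $y$ with $\varepsilon(y)=1$, and $y\bar y$ is an even unit.

\subsection{Comparing two lattices}

We use two published facts.
\begin{itemize}
\item[(A)] Let $P$ be a Sylow $2$-subgroup of $G$. Over a field of characteristic not $2$, two non-degenerate $G$-forms that are induced from $P$ and are isometric as $P$-forms are isometric as $G$-forms \cite[Theorem 1.1.2]{BPS}.
\item[(B)] A smooth connected unipotent group over a field is split if it splits over a separable extension \cite[Theorem B.3.4]{CGP}. It is then an affine space as a variety, and its torsors are trivial. Over a perfect field every smooth connected unipotent group is split.
\end{itemize}
We also need the following standard lemma.

\begin{lemma}\label{reduction}
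Let $p\neq2$ and let $P$ be a $2$-group. If $X$ and $Y$ are $P$-stable self-dual lattices in the same $P$-form over $K$, then $X/\pi X$ and $Y/\pi Y$ are isometric $P$-forms.
\end{lemma}

\begin{proof}
Let $X_i$ be the image of $X\cap\pi^iY$ in $X/\pi X$, and define $Y_i$ symmetrically. Then $X_i^\perp=X_{1-i}$, and
\[X_i/X_{i+1}\cong\frac{X\cap\pi^iY}{(\pi X\cap\pi^iY)+(X\cap\pi^{i+1}Y)}\cong Y_{-i}/Y_{1-i}.\]
For $i=0$ this is an isometry. Since $k[P]$ is semisimple, $X/\pi X$ is the orthogonal sum of $X_0/X_1$ and the hyperbolic form on $X_1\oplus X_1^*$, and similarly for $Y$. Finally $X_1\cong(Y/\pi Y)/Y_0\cong Y_1^*$.
\end{proof}

\begin{theorem}\label{hensel}
Let $\ch K\neq2$, and let $L_\phi$ and $L_\psi$ be admissible with $\phi\equiv\psi$. Suppose that $k$ is finite, or that $p=2$, or that $L_\phi$ is isometric to $L_\psi$. Then there is a proper isometry $A_\phi\to A_\psi$.
\end{theorem}

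\begin{proof}
\emph{Step 1: we may replace $K$ by an unramified extension $K'$ of odd degree.} Let $x$ and $y$ be generators of $A_\phi$ and $A_\psi$ of augmentation $1$. Put $a=x\bar x$ and $b=y\bar y$. Suppose that $u$ is a proper isometry of the lattices over $\bo_{K'}$. Then $t=xuy^{-1}$ lies in $\bo_{K'}[G]$ and satisfies $\varepsilon(t)=1$ and $tb\bar t=a$. For $\gamma\in\Gamma_K$ we have
\[\gamma(t)=x\,\bigl(\phi(\gamma)\gamma(u)\psi(\gamma)^{-1}\bigr)\,y^{-1}.\]
The middle factor lies in $\U^0$ by Lemma \ref{U}(2). So on a simple orthogonal module $V$, every conjugate of $t$ has determinant $\Det_V(x)/\Det_V(y)$. With $v$ as in Proposition \ref{descent}, the element $x^{-1}vy$ is a proper isometry $A_\phi\to A_\psi$.

\emph{Step 2: reduction to unramified $2$-extensions.} Take the compositum of the fields $E$ attached to $\phi$ and $\psi$, and pass to the fixed field of a Sylow $2$-subgroup of its Galois group over $K$. For both homomorphisms $D/I$ is now a $2$-group, while $|I|$ is odd. By Proposition \ref{inertia} we may assume that $\phi$ and $\psi$ are unramified and that their images are $2$-groups.

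Fix a Sylow $2$-subgroup $P$ of $G$. An element $g\in G^2$ is a proper isometry $A_\phi\to A_{g^{-1}\phi g}$. Since $G=G^2P$, we may assume that both images lie in $P$. These changes preserve the hypotheses.

Now twist $\U^0_R$ by the unramified Galois action $u\mapsto\phi(\gamma)\gamma(u)\psi(\gamma)^{-1}$. We obtain a smooth $R$-scheme $\mathcal X$ whose $R$-points are proper isometries $A_\phi\to A_\psi$. Since $R$ is henselian, it suffices to find a $k$-point.

\emph{Step 3: a point over $k$.} The fibre $\mathcal X_k$ is a torsor under a smooth connected group. If $k$ is finite, it has a point by Lang's theorem.

Suppose that $p=2$. By the Bruhat decomposition, $\U^0_{\F_2}$ has an odd number of Borel subgroups defined over $\F_2$. So $P$ normalises one of them. Let $\mathcal N$ be its unipotent radical. Borel subgroups of a connected group are self-normalising, and the elements of $P$ are unipotent. Hence $P\cap G^2\subseteq\mathcal N(\F_2)$. The twisted action
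\[u\longmapsto\phi(\gamma)\gamma(u)\phi(\gamma)^{-1}\cdot\phi(\gamma)\psi(\gamma)^{-1}\]
therefore preserves $\mathcal N(k_s)$. So $\mathcal X_k$ contains a torsor under a Galois twist of $\mathcal N_k$, and this torsor has a point by (B).

In the remaining case $p\neq2$ and $L_\phi$ is isometric to $L_\psi$. The quotients $A_\phi/\pi A_\phi$ and $A_\psi/\pi A_\psi$ are the Galois algebras over $k$ defined by $\phi$ and $\psi$. They are induced from $P$, and they are isometric as $P$-forms by Lemma \ref{reduction}. By (A) they are isometric as $G$-forms. Proposition \ref{proper}, applied over $k$, gives a point of $\mathcal X(k)$.
\end{proof}

\section{Semilocal Dedekind Domains}\label{global}

We return to an arbitrary semilocal Dedekind domain $R$. For a non-zero prime $\p$, let $R_\p$ be the henselisation at $\p$ and let $K_\p\subseteq K_s$ be its fraction field. By weak approximation, $K$ is dense in the finite product $\prod K_\p$.

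\subsection{The main theorems}

\begin{theorem}\label{isom}
Let $L$ and $L'$ be admissible $G$-Galois algebras over $K$. Then $A_{L/K}$ and $A_{L'/K}$ are isometric over $R$ if and only if $L$ and $L'$ are isometric over $K$.
\end{theorem}

\begin{proof}
One implication is clear. Suppose that $L=L_\phi$ and $L'=L_\psi$ are isometric.

\emph{Case 1: $\ch K\neq2$.} Proposition \ref{proper} gives a proper isometry $u$ over $K$. Theorem \ref{hensel} gives a proper isometry $u_\p$ of the lattices over each $R_\p$. Consider the $K$-algebra with involution
\[\mathcal E=\{w\in K_s[G]:\psi(\gamma)\gamma(w)\psi(\gamma)^{-1}=w\text{ for all }\gamma\in\Gamma_K\},\]
and let $H$ be the identity component of its unitary group. Since both isometries are proper, $w_\p=u^{-1}u_\p$ lies in $H(K_\p)$.

The Cayley transform $C(s)=(1-s)(1+s)^{-1}$ identifies an open subset of the space of skew elements with a dense open subset $\Omega=\Omega^{-1}$ of $H$. As $K_\p$ is infinite, $\Omega(K_\p)$ is Zariski dense, so it meets $\Omega w_\p$. Hence $w_\p=C(s_\p)C(s'_\p)$ for skew elements $s_\p,s'_\p\in\mathcal E\otimes K_\p$.

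Choose skew $s,s'\in\mathcal E$ close to $s_\p,s'_\p$ for all $\p$. Then $u\,C(s)C(s')$ is an isometry over $K$ that is close to every $u_\p$. Carrying one lattice onto another is an open condition. So this isometry maps $A_{L/K}$ onto $A_{L'/K}$ at every $\p$, and hence over $R$.

\emph{Case 2: $\ch K=2$.} Let $\mathcal G$ be the reduced group scheme over $\F_2$ defined by $u\bar u=1$. It is smooth. On \'etale $R$-algebras, which are reduced, it represents the isometry group of the split lattice $R[G]$. By \eqref{overE} both lattices are \'etale-locally isometric to the split lattice. The isometries between them therefore form a torsor $X$ under a twist $\mathcal H$ of $\mathcal G_R$ by a $\mathcal G$-torsor, and $X(K)\ne\emptyset$. Let $\mathcal H^0$ and $\mathcal N$ be the corresponding twists of $\mathcal G^0$ and of its unipotent radical.

The quotient $X/\mathcal H^0$ is finite \'etale over $R$, so the image of a $K$-point of $X$ extends to an $R$-point. The fibre $X^0$ over that point is a generically trivial $\mathcal H^0$-torsor. By Guo's theorem \cite[Theorem 1]{Gu}, a generically trivial torsor under a reductive group scheme over a semilocal Dedekind domain is trivial. So $X^0/\mathcal N$ has an $R$-point.

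The fibre $Y$ over this point is a smooth affine $\mathcal N$-torsor. By (B) it has a point over each residue field, and so over each $R_\p$. Again by (B), $Y_K$ is an affine space. The sets $Y(R_\p)$ are open in $Y(K_\p)$, so some point of $Y(K)$ lies in all of them. That point belongs to $Y(R)\subseteq X(R)$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a semilocal Dedekind domain with fraction field $K$, and let $L$ be a $G$-Galois algebra over $K$. Then $A_{L/K}$ exists and has a self-dual integral normal basis if and only if the following conditions hold:
\begin{enumerate}
\item $L/K$ has a self-dual normal basis;
\item $L/K$ is weakly ramified;
\item $\ch K=2$, or all ramification indices of $L/K$ are odd.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) is clearly necessary. Conditions (2) and (3) are necessary by Proposition \ref{necessary}, applied over each $R_\p$. For sufficiency, apply Theorem \ref{isom} with $L'$ split.
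\end{proof}

\begin{corollary}\label{cases}
Let $L/K$ be a Galois field extension with group $G$. In each case below, the stated condition is necessary and sufficient for $A_{L/K}$ to exist and have a self-dual integral normal basis.
\begin{enumerate}
\item If $|G|$ is odd: $L/K$ is weakly ramified.
\item If $\ch K=2$: $L/K$ is weakly ramified, and $G$ is generated by elements of order $2$ and elements of odd order.
\item If $\ch K\ne2$ and $R$ is a henselian discrete valuation ring whose residue field is finite or of characteristic $2$: $L/K$ is admissible and $G=G^2$.
\item If $K$ is a number field and a basis is required over every semilocalisation of its ring of integers: $L/K$ is admissible at every finite prime, no real place becomes complex, and $G=G^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In odd degree $L/K$ has a self-dual normal basis \cite{BL,Se}. In characteristic $2$ it has one exactly when $G$ is generated as in (2), by \cite[Th\'eor\`eme B]{Se}. So (1) and (2) follow from Theorem \ref{main}.

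If $\ch K\ne2$, a self-dual element forces $\phi\equiv1$, that is, $G=G^2$. Hence (3) follows from Proposition \ref{necessary} and Theorem \ref{hensel}.

In (4), a self-dual basis makes the trace form positive definite at each real place, so all the conditions are necessary. Conversely, if they hold, then $L$ has a self-dual normal basis over every completion of $K$. At finite places this is Theorem \ref{hensel}, and at infinite places the algebra is split. The Hasse principle for $G$-trace forms over global fields \cite[Theorem 1.3.1]{BPS} gives a self-dual normal basis over $K$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{The construction in odd degree}

Let $L=L_\phi$ be a weakly ramified Galois field extension of odd degree. As in \cite{Pi}, we start from ordinary normal basis generators and modify them. There are three steps.

\begin{enumerate}
\item Let $y\in L[G]$ be the resolvend of a normal basis generator of trace $1$. Apply Proposition \ref{descent} to the extension $L/K$, with $a=1$, $b=y\bar y$ and $t=y^{-1}$. Then $x=vy$ is a self-dual element of $L_\phi$.

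\item For each $\p$, let $y_\p$ be a generator of $A_{L/K}\otimes R_\p$ of trace $1$. Let $u_\p$ be the resolvend of the element $z_0z_1$ of Proposition \ref{inertia}, formed over the inertia field $E$. Apply Proposition \ref{descent} to $\bo_E/R_\p$, with $a=1$, $b=y_\p\bar y_\p$ and $t=u_\p y_\p^{-1}$. This gives a self-dual generator $x_\p=v_\p y_\p$ of $A_{L/K}\otimes R_\p$. If $R$ is a henselian discrete valuation ring, the construction ends here.

\item Suppose that $\ch K\neq2$. By Lemma \ref{U}(3), $x$ and the $x_\p$ are proper. Write $x^{-1}x_\p=C(s_\p)C(s'_\p)$ and choose approximations $s,s'$ as in the proof of Theorem \ref{isom}. Then $x\,C(s)C(s')$ is the resolvend of a self-dual generator of $A_{L/K}$ over $R[G]$.
\end{enumerate}

The third step also works in characteristic $2$, with a different Cayley transform. There $\I$ is a direct factor of $\F_2[G]$, and only this factor matters. No non-trivial simple module over $\overline{\F}_2$ is self-dual, so the ring $\I$ has a central element $\zeta$ with $\zeta+\bar\zeta=1$. On this factor use $C(s)=(s+\zeta)(s+\bar\zeta)^{-1}$ for $s=\bar s$. Its inverse is $w\mapsto(1+w)^{-1}+\bar\zeta$, and the argument is unchanged.

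\begin{remark}
Condition (3) of Theorem \ref{main} does not follow from (1), (2) and the existence of $A_{L/K}$. Take $K=\Q_2(i)$ and $G$ cyclic of order $4$, with faithful character $\chi$. Let $\phi:\Gamma_K\to G^2$ cut out a ramified, weakly ramified quadratic extension $K(\sqrt d)$. Then $A_\phi$ exists. The element on which $1,\chi,\chi^2,\chi^3$ take the values $1,\sqrt d,1,1/\sqrt d$ is a self-dual element of $L_\phi$. Yet $A_\phi$ has no self-dual generator, by Proposition \ref{necessary}. So admissibility cannot be weakened to weak ramification in Theorem \ref{isom}.
\end{remark}

\begin{remark}
The semilocal hypothesis cannot be omitted. A non-trivial unramified abelian extension of odd degree of a totally real number field has no normal basis over the full ring of integers; see \cite{Ma}.
\end{remark}

\end{document}
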